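# A short proof of the asymptotic formula for the number of Git graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Courtiel and Pépin determined the asymptotic number $g_n$ of Git graphs with $n$ vertices by a long saddle-point analysis in two parameters. We show that $g_n$ is exactly a moment of an explicit function of one real variable. Their theorem, with its error term, then follows from Stirling's formula and one Gaussian integral.

## 1. Introduction

A *Git graph* is a directed acyclic graph made of a directed path of black vertices, the *main branch*, and any number of *feature branches*. A feature branch is a directed path from a black vertex to a later black vertex. It has at least one interior vertex, and all its interior vertices are white. Distinct feature branches share no white vertex and end at distinct black vertices. Let $g_n$ be the number of unlabelled Git graphs with $n$ vertices, and let $g_{n,k}$ be the number of those with $k$ black vertices.

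### Previous results

The model is due to Lecoq [4]. Courtiel and Pépin [2] found a generating function and a finite sum for $g_{n,k}$, and asked for the asymptotics of $g_n$. Their answer is the main theorem of [3].

**Theorem 1** (Courtiel–Pépin). *As $n\to\infty$,*
$$
g_n=\frac{e^{1/8}}2\Big(\frac n{2e}\Big)^{n/2}\Big(\frac n2\Big)^{-3/8}
\exp\left(\frac12\sqrt{\frac n2}\,\log\frac n2+\sqrt{2n}+\frac{\log^2(n/2)}{32}\right)
\left(1+O\Big(\frac{\log^3 n}{\sqrt n}\Big)\right).
$$

In [3] the power of $\log n$ in the error term is left unspecified. The proof there is, to my knowledge, the only previous one. It has five stages:

1. Estimate an implicitly defined saddle point for $g_{n,k}$, uniformly in $k$.
2. Locate the dominant values of $k$.
3. Carry out a uniform complex saddle-point analysis for those values.
4. Sum over $k$ by the Euler–Maclaurin formula.
5. Bound the remaining terms in four separate ranges of $k$.

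### What is new

We sum over $k$ exactly, before making any approximation.

**Theorem 2.** *For real $x\notin[0,1]$, put*
$$
\rho(x)=\frac{\big(x(x-1)\big)^{x-1}\,e^{-x(x-1)}}{\Gamma(x-1)}.
$$
*Then for every $n\ge2$,*
$$
g_n=\int_1^\infty x^{n-1}\rho(x)\,dx-\int_{-\infty}^0x^{n-1}\rho(x)\,dx .
$$

Section 2 proves this identity, and Section 3 deduces Theorem 1. None of the five stages above is needed. The proof assumes nothing from [2] or [3]. Beyond calculus and basic complex analysis, it uses only the reflection formula $\Gamma(b)\Gamma(1-b)=\pi/\sin\pi b$ and Stirling's formula
$$\Gamma(a)=\sqrt{2\pi/a}\,(a/e)^a\big(1+O(1/a)\big)\qquad(a\to+\infty).$$

Section 4 is a supplement. It gives a complete asymptotic expansion of $g_n$ and shows that the error term in Theorem 1 is sharp. We do not reprove the estimates for the individual numbers $g_{n,k}$ that [3] obtains along the way.

### Sources of the ideas

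The product formula (1) below is from [3], and we repeat its short proof. Our auxiliary function $F$ is a Laplace transform of the generating function found in [2]. Lemma 3 collects classical properties of the incomplete gamma function, which we also prove. Writing the coefficients of a divergent series as moments of the jump of its sum across a cut is the "dispersion relation" method of Simon [5] and Bender and Wu [1]; see also [6, Appendix D].

## 2. Proof of the exact formula

Throughout, we write
$$a=x-1,\qquad \lambda=x(x-1),\qquad (a)_k=a(a+1)\cdots(a+k-1).$$

Give every vertex the weight $1/x$, where $|x|>1$. A black vertex with $j$ black vertices before it either ends no feature branch or ends exactly one. In the second case, the branch has $j$ possible starting points and any positive number of white vertices. This black vertex and its branch therefore have total weight
$$x^{-1}+j\,(x^{-2}+x^{-3}+\cdots)=\frac{a+j}{\lambda}.$$
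The choices at different black vertices are independent and determine the graph. Hence
$$
G_k(x):=\sum_{m\ge k}g_{m,k}\,x^{-m}=\frac{(a)_k}{\lambda^k}.\tag{1}
$$

The series $\sum_k G_k(x)$ diverges in general, so we replace it by an integral. For $b\in\mathbb C$ and $\mu\in\mathbb C\setminus[0,\infty)$, define
$$
E(b,\mu)=\int_0^\infty e^{-t}\,(1-t/\mu)^{-b}\,dt,\tag{2}
$$
using the principal branch of the power. This function is holomorphic in $(b,\mu)$.

**Lemma 3.**

(i) $E(b,\mu)=1+\dfrac b\mu\,E(b+1,\mu)$.

(ii) *If $|b|\le|\mu|/4$, then $|E(b,\mu)|\le3$. If $|b|\le2$ and $|\mu|\le1$, then $E(b,\mu)=O(|\mu|^{-|b|})$, with an absolute constant.*

(iii) *$E$ extends continuously in $(b,\mu)$ to each side of the cut $\mu>0$, and there*
$$E(b,\mu-i0)-E(b,\mu+i0)=2\pi i\,\frac{\mu^be^{-\mu}}{\Gamma(b)}.$$

*Proof.* Part (i) is integration by parts.

For the bounds and the continuity we may assume $\operatorname{Im}\mu\ge0$, because $E(\bar b,\bar\mu)=\overline{E(b,\mu)}$. The integrand of (2) is then holomorphic and exponentially decaying in the sector $-\pi/4\le\arg t\le0$. So we may integrate along the ray $t=re^{-i\pi/4}$, $r\ge 0$, instead.

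On this ray, $w=t/\mu$ has argument in $[-5\pi/4,-\pi/4]$, even when $\mu>0$. Thus $|1-w|\ge1/\sqrt2$, and
$$|\log(1-w)|\le\sqrt2\,|w|,\qquad |\log(1-w)|\le 4+\log(1+|w|).$$
The first inequality comes from integrating $1/(1-w)$ along the ray. The second comes from bounding the real and imaginary parts separately. The modulus of the integrand is therefore bounded by each of
$$
\exp\Big(-\frac r{\sqrt2}+\frac{\sqrt2\,|b|\,r}{|\mu|}\Big)
\qquad\text{and}\qquad
e^{4|b|-r/\sqrt2}\Big(1+\frac r{|\mu|}\Big)^{|b|}.
$$
Integrating these two bounds over $r\ge0$ gives the two claims of (ii). The second bound also shows that the rotated integral is continuous up to the half-line $\mu>0$, and entire in $b$ there.

Both sides of the identity in (iii) are thus entire in $b$, so it suffices to prove it for real $b<0$. In that case dominated convergence applies directly to (2). At $\mu\pm i0$, the factor $(1-t/\mu)^{-b}$ is the same on both sides for $t<\mu$, and equals $e^{\mp i\pi b}(t/\mu-1)^{-b}$ for $t>\mu$. The jump is therefore
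$$
2i\sin(\pi b)\int_\mu^\infty e^{-t}(t/\mu-1)^{-b}\,dt
=2i\sin(\pi b)\,\Gamma(1-b)\,\mu^be^{-\mu}
=2\pi i\,\frac{\mu^be^{-\mu}}{\Gamma(b)}.\qquad\square
$$

*Proof of Theorem 2.* Fix $n\ge2$, and put
$$F(x)=E(a,\lambda)=E\big(x-1,\;x(x-1)\big).$$
Since $\lambda=(x-\frac12)^2-\frac14$, the function $F$ is holomorphic off the two cuts $(-\infty,0]$ and $[1,\infty)$. We examine it at infinity, on the cuts, and at their endpoints.

*At infinity.* Applying (i) $n+1$ times and using (1) gives
$$F(x)=\sum_{k=0}^nG_k(x)+G_{n+1}(x)\,E(a+n+1,\lambda).$$
On a large circle $|x|=R$ we have $|a+n+1|\le|\lambda|/4$, so the last term is $O(R^{-n-1})$ by (ii). The coefficient of $x^{-n}$ in the finite sum is $g_n$. Hence
$$
g_n=\lim_{R\to\infty}\frac1{2\pi i}\oint_{|x|=R}x^{n-1}F(x)\,dx.\tag{3}
$$

*On the cuts.* We have $\operatorname{Im}\lambda=(2\operatorname{Re}x-1)\operatorname{Im}x$. So by (iii), the jump $F(x-i0)-F(x+i0)$ equals $2\pi i\rho(x)$ for $x>1$ and $-2\pi i\rho(x)$ for $x<0$.

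*At the endpoints.* By (ii), $F(x)=O(|x|^{-3/2})$ near $0$ and $F(x)=O(|x-1|^{-1/2})$ near $1$. As $n\ge2$, the integrals of $x^{n-1}F(x)$ over circles of radius $\varepsilon$ about these points are $O(\varepsilon^{1/2})$.

By Cauchy's theorem, we may therefore collapse the circle in (3) onto the cuts:
$$
\frac1{2\pi i}\oint_{|x|=R}x^{n-1}F(x)\,dx=\int_1^Rx^{n-1}\rho(x)\,dx-\int_{-R}^0x^{n-1}\rho(x)\,dx.
$$
Now let $R\to\infty$. Both integrals converge absolutely, by (4) and (5) below. $\square$

## 3. Proof of Theorem 1

Put
$$
s=\sqrt{n/2},\qquad M=3+\log s,\qquad \varphi(x)=\big(n+x-\tfrac32\big)\log x-(x-1)^2 .
$$
For $x>1$ we have $\rho(x)=x^ae^{-a^2}(a/e)^a/\Gamma(a)$. So
$$
x^{n-1}\rho(x)=\frac{A(x)}{\sqrt{2\pi}}\,e^{\varphi(x)},
\qquad\text{where}\quad
A(x)=\sqrt{\frac{2\pi}x}\;\frac{(a/e)^a}{\Gamma(a)}.\tag{4}
$$
The function $A$ does not depend on $n$. By Stirling's formula, it is bounded on $(1,\infty)$ and satisfies $A(x)=1+O(1/x)$.

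We split the integrals of Theorem 2 into three parts, taking $n$ large.

**The negative axis.** For $y>0$, the reflection formula gives
$$
\rho(-y)=\frac{\sin\pi y}{\pi}\cdot\frac{\Gamma(y+2)}{\big(y(y+1)\big)^{y+1}}\;e^{-y^2-y}=O(e^{-y^2}).\tag{5}
$$
Indeed, the product of the two fractions tends to $1$ as $y\to0$, and to $0$ as $y\to\infty$. The negative axis therefore contributes
$$O\big(\Gamma(n/2)\big)=O\big(s^ne^{-s^2}\big)=O\big(e^{\varphi(s)}\big).$$

**The tails.** We have $\varphi'(s)=M-\frac3{2s}\in[0,M]$, and
$$\varphi''(x)=-\frac{n-3/2}{x^2}+\frac1x-2\le-1\qquad(x\ge1).$$
So if $x=s+y\ge1$ and $|y|\ge4M$, then
$$\varphi(s+y)-\varphi(s)\le M|y|-y^2/2\le-y^2/4 .$$
These values of $x$ also contribute $O(e^{\varphi(s)})$.

**The peak.** Since $n=2s^2$,
$$
\varphi(s+y)-\varphi(s)=y\log s+\big(2s^2+s+y-\tfrac32\big)\log\Big(1+\frac ys\Big)-2(s-1)y-y^2.\tag{6}
$$
For $|y|\le4M$, insert $\log(1+y/s)=y/s-y^2/(2s^2)+O(M^3/s^3)$ to get
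$$\varphi(s+y)-\varphi(s)=My-2y^2+O(M^3/s).$$
In the same range, $A(s+y)=1+O(1/s)$. Outside this range $My-2y^2\le-y^2/4$, so
$$
\frac1{\sqrt{2\pi}}\int_{-4M}^{4M}e^{My-2y^2}dy
=\frac1{\sqrt{2\pi}}\int_{-\infty}^{\infty}e^{My-2y^2}dy+O(1)
=\frac12e^{M^2/8}+O(1).
$$

**Conclusion.** Add the three contributions, and note that $e^{M^2/8}\ge s$. This gives
$$
g_n=\frac12\,e^{\varphi(s)+M^2/8}\,\big(1+O(M^3/s)\big).
$$
The exponent is
$$
\varphi(s)+\frac{M^2}8=(2s^2\log s-s^2)+s\log s+2s+\frac{\log^2s}8-\frac34\log s+\frac18 .
$$
Substituting $s=\sqrt{n/2}$ gives Theorem 1. $\square$

## 4. Supplement: all further terms

Keeping more terms in (6) gives a stronger result.

**Proposition 4.** *There are polynomials $P_j$ of degree at most $3j$ such that, for each fixed $J\ge1$,*
$$
g_n=\frac12\,e^{\varphi(s)+M^2/8}\left(1+\sum_{j=1}^{J-1}\frac{P_j(M)}{s^j}+O\Big(\frac{M^{3J}}{s^J}\Big)\right).
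$$
*The first is $P_1(M)=(M^3+3M^2-24M-44)/96$. In particular, the relative error in Theorem 1 has exact order $(\log n)^3/\sqrt n$.*

*Proof.* Stirling's series says that $\log\big(\Gamma(a)\sqrt{a/2\pi}\,(e/a)^a\big)$ has an asymptotic expansion in powers of $1/a$, beginning with $1/(12a)$. So $\log A(x)$ has an expansion in powers of $1/x$, beginning with $-7/(12x)$. Together with (6), this gives, for $|y|\le4M$,
$$
\log A(s+y)+\varphi(s+y)-\varphi(s)=My-2y^2+\sum_{j=1}^{J-1}\frac{q_j(y)}{s^j}+O\Big(\frac{M^{J+2}}{s^J}\Big).
$$
Here $q_j$ is a polynomial of degree at most $j+2$ that does not depend on $n$, and
$$q_1(y)=\tfrac23y^3+\tfrac12y^2-\tfrac32y-\tfrac7{12}.$$

Exponentiating the right-hand side gives
$$e^{My-2y^2}\Big(1+\sum_{j=1}^{J-1}p_j(y)\,s^{-j}+O(M^{3J}s^{-J})\Big),$$
where the $p_j$ are polynomials with $\deg p_j\le3j$ and $p_1=q_1$.

Now integrate as in Section 3. The discarded and added ranges again contribute $O(e^{\varphi(s)})$, which is negligible because $e^{-M^2/8}=O(s^{-J})$. We obtain the expansion with $P_j(M)=\mathbb E\,p_j(Y)$, where $Y$ is normal with mean $c=M/4$ and variance $1/4$. The moments $\mathbb EY^2=c^2+\frac14$ and $\mathbb EY^3=c^3+\frac34c$ give the stated $P_1$. $\square$
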